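\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\card}[1]{\left|{#1}\right|}
\newcommand{\val}{v_p}
\newcommand{\Fp}{\F_p}
\newcommand{\Fu}{F^*}
\newcommand{\Wfd}{W_{F,d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[Divisibility of Three-Valued Weil Sums]{A Short Proof of Katz's Divisibility Theorem for Three-Valued Weil Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\psi$ be the canonical additive character of a field $F$ of order $q=p^n$, and let $d$ be coprime to $q-1$.
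Katz showed that if the Weil sum $W_{F,d}(u)=\sum_{x \in F} \psi(x^d+u x)$ takes exactly three values $0$, $a$, $b$ on $F^*$, then the $p$-adic valuations of $a$ and $b$ exceed $n/2$, apart from a boundary case that is impossible for $p=2$ or $3$.
We give a short, self-contained proof of the whole theorem.
By summing a dilate of $W_{F,d}$ over the support of $W_{F,d}$, we find a positive multiple of $a-b$ that is at most $q$ and whose product with $a b$ is divisible by $q^2$.
Both the bound and the boundary case can be read off from this one integer.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a finite field of characteristic $p$ and order $q=p^n$, let $\psi(x)=e^{2\pi i \Tr_{F/\Fp}(x)/p}$, and let $d$ be a positive integer coprime to $q-1$.
Our subject is the Weil sum
\[
\Wfd(u)=\sum_{x \in F} \psi(x^d+u x),
\]
which we usually abbreviate to $W(u)$.
Its values govern the cross-correlation of maximal linear sequences and the weights of certain cyclic codes; see the survey \cite{Katz-Survey}.
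Since $x\mapsto x^d$ permutes $F$, we have $W(0)=0$.
One calls $\Wfd$ {\it three-valued} if it takes exactly three distinct values on $\Fu$.

Helleseth \cite[Theorem 4.1]{Helleseth} showed that fewer than three values occur only when $d$ is a power of $p$ modulo $q-1$.
He also predicted that some fields admit no three-valued sums at all \cite[Conjecture 5.2]{Helleseth}.
\begin{conjecture}[Helleseth, 1976]\label{conj}
No $\Wfd$ is three-valued when $n$ is a power of $2$.
\end{conjecture}
Katz \cite[Theorems 1.7, 1.9]{Katz-2012} proved that a three-valued sum always has values $0$, $a$, and $b$ with $a,b \in \Z$.
He then bounded their $p$-adic valuations \cite[Theorem 1.5]{Katz-2015}, and this is the result for which we give a simpler proof.
We write $\val$ for the $p$-adic valuation on $\Q$, with $\val(0)=\infty$.
\begin{theorem}[Katz, 2015]\label{main}
Suppose that $\Wfd$ is three-valued, and that its values are $0$, $a$, and $b$.
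Then either
\begin{enumerate}[(i).]
\item\label{strict} $\val(a)$ and $\val(b)$ both exceed $n/2$, or
\item\label{boundary} $\val(a)=\val(b)=n/2$, and $|a-b|$ is a power of $p$ larger than $\sqrt{q}$.
\end{enumerate}
When $p=2$ or $3$, only case \eqref{strict} is possible.
\end{theorem}
Using results of Aubry, Katz, and Langevin \cite{Aubry-Katz-Langevin}, Katz also showed that case \eqref{strict} is impossible when $n$ is a power of $2$ \cite[Theorem 1.6]{Katz-2015}.
Thus Theorem \ref{main} yields Conjecture \ref{conj} in characteristics $2$ and $3$, the former having been settled in \cite{Feng,Katz-2012}.

We know of two earlier proofs of Theorem \ref{main}.
The original one extends Feng's group algebra method \cite{Feng} and uses Gauss sums.
The simpler one, by Katz and Langevin \cite[Section 5]{Katz-Langevin}, follows the same plan with additive characters alone.
Both study the differential multiplicities
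\begin{equation}\label{differential}
V_t=\card{\{x \in F: x^d+(1-x)^d=t^d\}}.
\end{equation}
They show that the prime-to-$p$ parts of $a$, $b$, and $a-b$ are pairwise coprime and divide $V_t$ for $t\not=1$.
They evaluate $\sum_{t\not=1} V_t$ and $\sum_{t\not=1} V_t^2$ from the third and fourth power moments of $W$.
Comparing these sums gives an inequality, which is analyzed separately for $\val(a)=\val(b)$ and for $\val(a)\not=\val(b)$.

We keep their idea of comparing a sum with a sum of squares, but apply it to the sums of the dilates $u \mapsto W(t u)$ over the support of $W$.
Both totals then follow at once from the orthogonality of the dilates, and neither involves $a$ or $b$.
This leads to the following statement.
\begin{proposition}\label{key}
Under the hypotheses of Theorem \ref{main}, there is a positive integer $m$ such that
\[
|a-b|\, m \leq q \qquad\text{and}\qquad q^2 \mid a b (a-b) m.
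\]
\end{proposition}
The dichotomy in the theorem follows because two of $a$, $b$, and $a-b$ share the least valuation, while $m$ times the third is at most $q$ in magnitude.
The proof needs no fourth power moment, differential multiplicities, or prime-to-$p$ parts, and it treats equal and unequal valuations together.
To exclude case \eqref{boundary} for $p\leq 3$ we use the third power moment, as in \cite{Katz-2015}, but one permutation of order $p$ replaces the enumeration of orbits under McGuire's action of $S_3$ \cite{McGuire}.

Section \ref{products} proves the standard facts about products of Weil sums that we need, and Section \ref{proof} proves Proposition \ref{key} and Theorem \ref{main}.
None of the results quoted above is used in the proofs.

\section{Products of Weil Sums}\label{products}

In this section $W$ may take any number of values.
All three parts of the next lemma come from one counting formula, which goes back to Helleseth \cite[Theorem 3.2]{Helleseth}; see also \cite[Section 7]{Katz-Survey}.
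\begin{lemma}\label{moments}
Let $s,t \in \Fu$.  Then
\begin{enumerate}[(i).]
\item\label{first} $\sum_{u \in \Fu} W(t u)=q$;
\item\label{second} $\sum_{u \in \Fu} W(s u) W(t u)$ is $q^2$ if $s=t$, and is $0$ otherwise; and
\item\label{third} $\sum_{u \in \Fu} W(u)^2 W(t u)$ is rational with $p$-adic valuation at least $2 n$, and the valuation exceeds $2 n$ if $t=1$ and $p \leq 3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $t_1,\ldots,t_k \in \Fu$, let $N$ be the number of solutions in $F^k$ of
\[
t_1 x_1+\cdots+t_k x_k=0, \qquad x_1^d+\cdots+x_k^d=0.
\]
By orthogonality of additive characters,
\[
q^2 N=\sum_{r,u \in F} \ \prod_{i=1}^k \ \sum_{x \in F} \psi(r^d x^d+t_i u x).
\]
The terms with $r=0$ total $q^k$.
For $r\not=0$ the innermost sum is $W(t_i u/r)$, and since $W(0)=0$, we obtain
\begin{equation}\label{count}
\sum_{u \in \Fu} W(t_1 u) \cdots W(t_k u)=\frac{q^2 N-q^k}{q-1}.
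\end{equation}

If $k=1$, then $N=1$, which gives \eqref{first}.
If $k=2$, the second equation says that $x_2=-x_1$, because $(-1)^d=-1$ in $F$.
So $N=q$ if $t_1=t_2$ and $N=1$ otherwise, which gives \eqref{second}.

If $k=3$, then \eqref{count} has valuation $2 n+\val(N-q) \geq 2 n$.
When $t_1=t_2=t_3=1$ and $p \leq 3$, a cyclic shift of the first $p$ coordinates permutes the solutions.
It fixes exactly $q$ of them, namely the $(x,x,0)$ if $p=2$ and the $(x,x,x)$ if $p=3$.
The others lie in orbits of size $p$, so $p \mid N-q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

From now on, $W$ takes the three distinct values $0$, $a$, and $b$ on $\Fu$.
Let $S=\{u \in \Fu: W(u)\not=0\}$ be its support, so that $\card{S}\geq 2$.
The first lemma is known \cite{Katz-2012,Aubry-Katz-Langevin}.
Because $0$ is given to be a value, an observation from \cite[Section 5]{Aubry-Katz-Langevin} proves it in a few lines.
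\begin{lemma}\label{integers}
The values $a$ and $b$ are rational integers of opposite sign.
\end{lemma}
\begin{proof}
An automorphism $\sigma$ of $\Q(e^{2\pi i/p})$ sends $\psi(x)$ to $\psi(j x)$ for some $j \in \Fp^*$.
Write $j=r^d$ with $r \in \Fu$ and put $t=j/r$.
Then $\sigma(W(u))=W(t u)$ for all $u$, so $\sigma$ permutes $\{a,b\}$.
If it exchanged $a$ and $b$, we would have $t\not=1$ and $\sum_{u \in \Fu} W(u) W(t u)=a b \card{S}\not=0$, contrary to Lemma \ref{moments}.\ref{second}.
So the algebraic integers $a$ and $b$ are fixed by every $\sigma$, and lie in $\Z$.
Their signs differ because $\sum_{u \in S} W(u)^2=q^2=\left(\sum_{u \in S} W(u)\right)^2$.
\end{proof}
We may therefore name the values so that $a > 0 > b$.

\begin{proof}[Proof of Proposition \ref{key}]
For $t \in \Fu$, let
\[
T(t)=\sum_{u \in S} W(t u).
\]
Lemma \ref{moments}.\ref{first} gives $T(1)=q$ and $\sum_{t \in \Fu} T(t)=q\card{S} > q$, so $T(t) > 0$ for some $t\not=1$.
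On expanding the square, Lemma \ref{moments}.\ref{second} gives $\sum_{t \in \Fu} T(t)^2=q^2\card{S}$, so
\begin{equation}\label{balance}
\sum_{t \in \Fu} T(t) (T(t)-q)=0.
\end{equation}
If every positive $T(t)$ with $t\not=1$ were larger than $q$, this sum would have a positive term and no negative one.
Hence we can fix $t\not=1$ with $0 < T(t) \leq q$.

Split $T(t)$ as $T_a+T_b$, where $T_a$ and $T_b$ are the sums of $W(t u)$ over those $u$ with $W(u)=a$ and $W(u)=b$, respectively.
Lemma \ref{moments}.\ref{second} says that $a T_a+b T_b=0$, so
\[
T_a=-b m, \qquad T_b=a m, \qquad T(t)=(a-b) m
\]
for some $m \in \Q$.
Now $g=\gcd(a,b)$ divides every value of $W$.
So it divides $a m$ and $b m$, and therefore also $g m$, which is a $\Z$-linear combination of them.
Thus $m$ is an integer, and $0 < (a-b) m \leq q$.
Finally,
\begin{equation}\label{triple}
\sum_{u \in \Fu} W(u)^2 W(t u)=a^2 T_a+b^2 T_b=-a b (a-b) m,
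\end{equation}
and this is divisible by $q^2$ by Lemma \ref{moments}.\ref{third}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e=\min\{\val(a),\val(b)\}$.
Among the three positive integers $a$, $-b$, and $a-b$, we can choose two of valuation $e$; call the remaining one $c$.
Proposition \ref{key} gives
\[
2 e+\val(c m) \geq 2 n \qquad\text{and}\qquad 0 < c m \leq (a-b) m \leq q.
\]
Thus $\val(c m) \leq n$ and $e \geq n/2$.
If $e > n/2$, we are in case \eqref{strict}.

If $e=n/2$, then $\val(c m)=n$, which forces $c m=(a-b) m=q$.
So $a-b$ is a power of $p$, and $c=a-b$, so that the two chosen integers were $a$ and $-b$.
Thus $\val(a)=\val(b)=n/2$ and $a-b > a \geq \sqrt{q}$, which is case \eqref{boundary}.
In this case, summing $W(u)^3=(a+b) W(u)^2-a b W(u)$ shows that
\[
\sum_{u \in \Fu} W(u)^3=(a+b) q^2-a b q
\]
has valuation exactly $2 n$, and so $p > 3$ by Lemma \ref{moments}.\ref{third}.
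\end{proof}

Our last remark relates $T$ to the quantities used in the earlier proofs, and recovers the extra information they give about the boundary case.
\begin{remark}
Take $(t_1,t_2,t_3)=(1,1,t)$ in \eqref{count}.
There are $q$ solutions with $x_3=0$, and scaling the others to have $x_3=-1/t$ shows that $N=q+(q-1) V_{1/t}$, with $V$ as in \eqref{differential}.
The computation \eqref{triple} is valid for every $t\not=1$, so $V_{1/t}=-a b\, T(t)/q^2$ for such $t$.

In case \eqref{boundary}, the proof above shows that every $t$ with $0 < T(t) \leq q$ has $T(t)=q$.
Then no term of \eqref{balance} is negative, so all its terms vanish.
Hence $V_t \in \{0,-a b/q\}$ for all $t \in \Fu\smallsetminus\{1\}$, which is the uniformity property found in \cite[Remark 4.6]{Katz-2015}.
\end{remark}

\end{document}
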